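# A short proof of Kozlov's theorem on the cohomology of colorings of cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlov computed the integral cohomology of the coloring complexes $\mathrm{Hom}(C_m,K_n)$ using a spectral sequence and a family of auxiliary cubical complexes. We derive the full theorem from the long exact sequence of one pair of spaces. The new ingredient is an explicit map with cubes as fibers, which reduces $C_m$ to $C_{m-3}$. The same map shows that the double suspension of $\mathrm{Hom}(C_m,K_n)$ is homotopy equivalent to a wedge of spheres and mod 2 Moore spaces.

## 1. Introduction

Fix $n\ge4$, and call the elements of $[n]=\{1,\dots,n\}$ *colors*. Let $\Delta\subset\mathbb R^n$ be the simplex of nonnegative vectors with coordinate sum $1$. Its boundary $\partial\Delta\cong S^{n-2}$ consists of the points having a zero coordinate. For nonnegative vectors, $x\perp y$ means that their supports are disjoint.

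The Lovász complex of $n$-colorings of a graph $G$ is
$$\mathrm{Hom}(G,K_n)=\{(x_v)\in\Delta^{V(G)} : x_u\perp x_v\text{ for every edge }uv\},$$
a subcomplex of a product of simplices. Put $X_m=\mathrm{Hom}(C_m,K_n)$, where $C_m$ is the $m$-cycle and $C_2$ means a single edge.

Cohomology has integer coefficients throughout. We write $\Gamma(i)$ for a group $\Gamma$ placed in degree $i$.

**Theorem 1** (Kozlov [8, §7]). *For $m\ge5$ and $n\ge4$,*
$$\widetilde H^*(X_m)\cong\Bigg(\bigoplus_{t=1}^{\lfloor (m-2)/3\rfloor}A_{t,m}\Bigg)\oplus B_m,\tag{1}$$
*where*
$$A_{t,m}=\begin{cases}\mathbb Z(tn-3t)\oplus\mathbb Z(tn-3t+1)&\text{if $n$ or $m+t$ is odd},\\ (\mathbb Z/2)(tn-3t+1)&\text{if $n$ and $m+t$ are even},\end{cases}$$
$$B_m=\begin{cases}\mathbb Z^{2^n-3}(nk-m)&\text{if }m=3k,\\ \mathbb Z(nk-m+2)&\text{if }m=3k+1,\\ \mathbb Z(nk-m)&\text{if }m=3k-1.\end{cases}$$

### Previous work

Babson and Kozlov [2] computed the low-degree cohomology for odd $m$ in their proof of the Lovász conjecture. Kozlov's proof of Theorem 1 extends their method, and it is the only proof of the full theorem that I know of. It has five stages:

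1. Set up a spectral sequence converging to the cohomology of the complex $\mathrm{Hom}_+(C_m,K_n)$ of partial colorings.
2. Encode its first page by "arc pictures", and reduce the rows to cubical "torus front complexes".
3. Collapse these complexes onto garlands of cubes.
4. Track the signs in the differentials to find the torsion.
5. Resolve the top diagonals separately for each residue of $m$ modulo 3.

Živaljević [14] and Schultz [9, 11] found short arguments for the applications to chromatic numbers, but these do not determine all the groups (1). Schultz also proved that $X_5$ is the Stiefel manifold $V_2(\mathbb R^{n-1})$ [10]. In [11] he identified the colimits of the $X_m$ over even and over odd $m$ with spaces of loops in $S^{n-2}$.

### What is new

We prove directly that, for $m\ge5$,
$$\widetilde H^*(X_m)\cong A_{1,m}\oplus\widetilde H^{*-(n-3)}(X_{m-3}).\tag{2}$$
Theorem 1 follows by induction. The three cases of $B_m$ come from the three starting spaces $X_2,X_3,X_4$.

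None of the five stages above is needed, and no result about Hom complexes or independence complexes is assumed. The only sign we need is the degree of the antipodal map. The new step is Lemma 3, whose proof amounts to writing a positive vector as a sum of two nonnegative ones.

The argument also gives a stronger result than Theorem 1: it determines the homotopy type of the double suspension $\Sigma^2X_m$ (Theorem 2).

### Ideas taken from elsewhere

The facts in Lemmas 1 and 2 are known (see [1, 10]), and we reprove them. Forgetting a vertex as in Lemma 2 is due to Csorba [3]; see [10, §3.1]. Transporting the antipodal sign along edges appears in [2, 14].

The step from $m$ to $m-3$ has a known analogue for independence complexes: placing three new vertices on an edge suspends the complex. This is due to Csorba [4]; for cycles, see Kozlov [7].

### The one tool

Apart from basic algebraic topology [6], we use only the following classical fact.

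**Vietoris mapping theorem.** *A continuous surjection between finite CW complexes, all of whose fibers are homeomorphic to convex polytopes, is a homotopy equivalence.*

This is a special case of Smale's theorem [12], applied to each component and combined with Whitehead's theorem. Theorem 1 needs only the weaker conclusion that the map is an isomorphism on cohomology, which is the Vietoris–Begle theorem [13, Theorem 6.9.15]. All our fibers will be simplices or cubes, possibly of dimension zero.

## 2. Proof of Theorem 1

### Step 1. Paths

For $\ell\ge1$ let
$$P_\ell=\{(x_1,\dots,x_\ell)\in(\partial\Delta)^\ell : x_i\perp x_{i+1}\text{ for }1\le i<\ell\},$$
with coordinate projections $p_i\colon P_\ell\to\partial\Delta$. If $x,y\in\Delta$ and $x\perp y$, then both lie in $\partial\Delta$. Hence, for $\ell\ge2$,
$$X_\ell=\{x\in P_\ell: x_1\perp x_\ell\}.$$
Fix a generator $\omega$ of $H^{n-2}(\partial\Delta)$.

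**Lemma 1.** *The space $P_2$ is homeomorphic to $S^{n-2}$. For every $\ell$, the map $p_1\colon P_\ell\to\partial\Delta$ is a homotopy equivalence, and*
$$p_\ell^*\omega=(-1)^{(n-1)(\ell-1)}\,p_1^*\omega .$$

*Proof.* The map $P_{i+1}\to P_i$ that forgets the last coordinate has fibers $\{y\in\Delta:y\perp x_i\}$. These are faces of $\Delta$, and they are nonempty because $x_i\in\partial\Delta$. So $p_1$ is a composite of homotopy equivalences.

The map $(x,y)\mapsto x-y$ is a homeomorphism from $P_2$ onto the $(n-2)$-sphere
$$\Big\{z\in\mathbb R^n:\sum_c z_c=0,\ \sum_c|z_c|=2\Big\}.$$
Its inverse takes the positive and negative parts of $z$. Swapping $x$ and $y$ corresponds to the antipodal map, which has degree $(-1)^{n-1}$. Thus $p_2^*\omega=(-1)^{n-1}p_1^*\omega$ on $P_2$. Pulling this identity back along each map $(p_i,p_{i+1})\colon P_\ell\to P_2$ gives the formula. ∎

### Step 2. Opening the cycle

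For $m\ge3$ put
$$P=P_{m-1},\qquad Y=\{x\in P:\operatorname{supp}x_1\cup\operatorname{supp}x_{m-1}\ne[n]\}.$$
Then $Y$ is a subcomplex of $P$, and $P\simeq S^{n-2}$ by Lemma 1.

**Lemma 2.** *For $m\ge3$ we have $X_m\simeq Y$. Moreover, $X_2\simeq X_4\simeq S^{n-2}$ and $\widetilde H^*(X_3)\cong\mathbb Z^{2^n-3}(n-3)$.*

*Proof.* Forgetting $x_m$ maps $X_m$ onto $Y$. The fiber over $x\in Y$ is the simplex spanned by the colors outside $\operatorname{supp}x_1\cup\operatorname{supp}x_{m-1}$. Hence $X_m\simeq Y$.

We have $X_2=P_2\cong S^{n-2}$. For $m=4$ we have $Y=P$, because the supports of $x_1$ and $x_3$ both miss that of $x_2$.

For $m=3$, the cells of the sphere $P=P_2$ correspond to pairs $(U,V)$ of disjoint nonempty subsets of $[n]$, and have dimension $|U|+|V|-2$. So $Y$ is obtained from $P$ by removing its $2^n-2$ open cells of top dimension $n-2$. It follows that $H^*(P,Y)\cong\mathbb Z^{2^n-2}(n-2)$. This group maps onto $H^{n-2}(P)\cong\mathbb Z$, since $H^{n-2}(Y)=0$. The exact sequence of $(P,Y)$ now gives $\widetilde H^*(Y)\cong\mathbb Z^{2^n-3}(n-3)$. ∎

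### Step 3. Finding the shorter cycle

Let $m\ge5$ and $I=[0,1]$. The idea is as follows. If $x\in P\setminus Y$, then every color occurs in $x_1$ or in $x_{m-1}$. No color can then occur in both of their neighbors $x_2$ and $x_{m-2}$. So the inner part of the path closes up to a coloring of $C_{m-3}$.

Define
$$h\colon P\times I\to\Delta,\qquad h(x,s)=(1-s)\,x_1+s\,x_{m-1},$$
$$F\colon P\times I\to P_{m-3}\times\Delta,\qquad F(x,s)=\big((x_2,\dots,x_{m-2}),\,h(x,s)\big).$$
By the definition of $Y$, the preimage $h^{-1}(\partial\Delta)$ is the subcomplex
$$D=(Y\times I)\cup(P\times\partial I).$$

**Lemma 3.** *The map $F$ induces a homotopy equivalence*
$$f\colon (P\times I)/D\longrightarrow T:=(X_{m-3}\times\Delta)/(X_{m-3}\times\partial\Delta).$$

*Proof.* Fix $y=(x_2,\dots,x_{m-2})\in P_{m-3}$ and $w\in\Delta\setminus\partial\Delta$. The substitution $u=(1-s)x_1$, $v=s\,x_{m-1}$ maps $F^{-1}(y,w)$ to the set of pairs of nonnegative vectors satisfying
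$$u+v=w,\qquad u\perp x_2,\qquad v\perp x_{m-2}.\tag{3}$$
This substitution is a homeomorphism. Indeed, in any solution of (3), each of $u,v$ has a zero coordinate. So neither equals $w$, and therefore both are nonzero. The continuous inverse is given by $s=\sum_c v_c\in(0,1)$, $x_1=u/(1-s)$ and $x_{m-1}=v/s$.

The conditions (3) constrain each color $c$ separately. Since $w_c>0$, the set of admissible pairs $(u_c,v_c)$ is

- a closed interval, if $c$ lies in neither $\operatorname{supp}x_2$ nor $\operatorname{supp}x_{m-2}$;
- a point, if $c$ lies in exactly one of them;
- empty, if $c$ lies in both.

Thus $F^{-1}(y,w)$ is homeomorphic to a cube if $y\in X_{m-3}$, and is empty otherwise.

Consequently, the continuous map
$$(P\times I)/D\longrightarrow(P_{m-3}\times\Delta)/(P_{m-3}\times\partial\Delta)$$
induced by $F$ has image exactly the subcomplex $T$. Its fiber over the base point is a single point, because $D=h^{-1}(\partial\Delta)$. Its other fibers over $T$ are cubes. The Vietoris mapping theorem applies. ∎

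Multiplying by $(I,\partial I)$ raises cohomological degrees by $1$, and multiplying by $(\Delta,\partial\Delta)$ raises them by $n-1$. So Lemma 3 gives
$$H^{i}(P,Y)\cong H^{i+1}(P\times I,D)\cong\widetilde H^{i+1}(T)\cong H^{i-n+2}(X_{m-3}).\tag{4}$$

Only one map in the exact sequence of $(P,Y)$ remains to be computed. Put
$$d=1-(-1)^{m(n-1)}=\begin{cases}2&\text{if $n$ is even and $m$ is odd},\\0&\text{otherwise}.\end{cases}$$

**Lemma 4.** *The composite $H^0(X_{m-3})\cong H^{n-2}(P,Y)\to H^{n-2}(P)\cong\mathbb Z$ sends $1$ to $\pm d$.*

*Proof.* Write $\delta$ for connecting homomorphisms, so that $\delta\omega$ generates $H^{n-1}(\Delta,\partial\Delta)$. The second component of $F$ is $h$. Hence, under (4), the class $1$ corresponds to $\pm h^*\delta\omega\in H^{n-1}(P\times I,D)$.

We must restrict this class to $H^{n-1}(P\times I,P\times\partial I)\cong H^{n-2}(P)$. On the two ends of $P\times I$, the map $h$ equals $p_1$ and $p_{m-1}$. By naturality of $\delta$, the restriction of $h^*\delta\omega$ is therefore $\delta(p_1^*\omega,\,p_{m-1}^*\omega)$.

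For the pair $(P\times I,P\times\partial I)$, the class $\delta(a,b)$ corresponds to $\pm(a-b)\in H^{n-2}(P)$. By Lemma 1,
$$p_1^*\omega-p_{m-1}^*\omega=\big(1-(-1)^{(n-1)(m-2)}\big)\,p_1^*\omega=d\cdot p_1^*\omega,$$
and $p_1^*\omega$ is a generator. ∎

### Step 4. The induction

We prove (1) for all $m\ge2$. For $m=2,3,4$ there are no $A$-terms and $k=1$, so (1) is contained in Lemma 2.

Let $m\ge5$, and assume (1) for $m-3$. All groups on the right of (1) lie in degrees at least $n-3\ge1$, so $X_{m-3}$ is connected. Into the reduced cohomology sequence of $(P,Y)$, substitute $P\simeq S^{n-2}$, $Y\simeq X_m$ and (4). For $i\notin\{n-3,n-2\}$ we get
$$\widetilde H^i(X_m)\cong H^{i-n+3}(X_{m-3})=\widetilde H^{i-n+3}(X_{m-3}).$$
Since $H^0(X_{m-3})=\mathbb Z$, Lemma 4 shows that the rest of the sequence is
$$0\to\widetilde H^{n-3}(X_m)\to\mathbb Z\xrightarrow{\ \pm d\ }\mathbb Z\to\widetilde H^{n-2}(X_m)\to H^1(X_{m-3})\to0 .$$
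The group $H^1$ of a finite complex is free abelian, so the last surjection splits. Therefore
$$\widetilde H^{n-3}(X_m)\cong\ker(d\colon\mathbb Z\to\mathbb Z),\qquad \widetilde H^{n-2}(X_m)\cong\mathbb Z/d\mathbb Z\ \oplus\ H^1(X_{m-3}).$$
The kernel and cokernel of $d$, placed in degrees $n-3$ and $n-2$, form exactly $A_{1,m}$. This proves (2).

Raising all degrees by $n-3$ turns $B_{m-3}$ into $B_m$. It also turns $A_{t,m-3}$ into $A_{t+1,m}$, because $(m-3)+t$ and $m+(t+1)$ have the same parity. So (2) gives (1) for $m$, and Theorem 1 is proved. ∎

**Examples.** For $n=4$, the recursion (2) gives $\widetilde H^*(X_6)\cong\mathbb Z(1)\oplus\mathbb Z^{14}(2)$, as in [8]. It also gives $\widetilde H^*(X_7)\cong(\mathbb Z/2)(2)\oplus\mathbb Z(3)$, which agrees with the computer calculation of Csorba and Lutz [5].

## 3. The double suspension

Kozlov remarks in [8] that the homotopy type of $X_m$ is unknown in general. The lemmas above determine it after two suspensions.

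Let $M(a,j)$ be the sphere $S^j$ with a $(j+1)$-cell attached by a map of degree $a$. Thus $M(0,j)\simeq S^j\vee S^{j+1}$, and $M(2,j)$ is a mod 2 Moore space.

**Theorem 2.** *Let $m\ge5$, $n\ge4$ and $k=\lfloor(m+1)/3\rfloor$. Put $d_t=2$ if $n$ and $m+t$ are even, and $d_t=0$ otherwise. Then*
$$\Sigma^2X_m\simeq W\vee\bigvee_{t=1}^{k-1}M\big(d_t,\ t(n-3)+2\big),$$
*where $W$ is a wedge of $2^n-3$ spheres of dimension $k(n-3)+2$ if $3\mid m$, and one sphere of dimension $k(n-3)+3$ otherwise.*

*Proof.* Choose a vertex of $Y$ as base point and use reduced suspensions, so that $\Sigma P/\Sigma Y=(P\times I)/D$. By the cofibration sequence of $(P,Y)$, the space $\Sigma^2Y$ is homotopy equivalent to the mapping cone of $\Sigma P\to\Sigma P/\Sigma Y$. By Lemmas 1–3, $\Sigma^2X_m$ is therefore homotopy equivalent to the mapping cone of
$$g\colon S^{n-1}\simeq\Sigma P\longrightarrow\Sigma P/\Sigma Y\xrightarrow{\ f\ }T.$$

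Writing $+$ for a disjoint base point, we have the standard splitting
$$T=\Sigma^{n-1}\big((X_{m-3})_+\big)\simeq S^{n-1}\vee\Sigma^{n-1}X_{m-3}.$$
The second summand is $(n-1)$-connected, because $X_{m-3}$ is connected. By the Hurewicz theorem, $\pi_{n-1}(T)\cong\mathbb Z$ is generated by the first summand. So $g$ is homotopic to a map into that summand.

Lemma 4 computes $g^*$ on $H^{n-1}$, and shows that this map has degree $\pm d=\pm d_1$. Hence
$$\Sigma^2X_m\simeq M(d_1,n-1)\vee\Sigma^{n-3}\big(\Sigma^2X_{m-3}\big).$$

Apply this formula $k-1$ times. As in Step 4, the $t$-th application contributes $M(d_t,\,t(n-3)+2)$. What remains is the $\big((k-1)(n-3)+2\big)$-fold suspension of $X_2$, $X_3$ or $X_4$.

By Lemma 2, $X_2\simeq X_4\simeq S^{n-2}$. By its proof, $X_3$ is homotopy equivalent to the $(n-3)$-skeleton of a cell structure on $S^{n-2}$. This skeleton is $(n-4)$-connected and has dimension $n-3$, so it is homotopy equivalent to a wedge of $(n-3)$-spheres. By Lemma 2 there are $2^n-3$ of them. In each case the remaining summand is $W$. ∎

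Some suspension is necessary for a splitting of this kind. For $n=5$, the space $X_5$ is $S^2\times S^3$ [5, 10], which has a nonzero product of classes of positive degree.

## References

1. E. Babson and D. N. Kozlov, *Complexes of graph homomorphisms*, Israel J. Math. 152 (2006), 285–312.
2. E. Babson and D. N. Kozlov, *Proof of the Lovász conjecture*, Ann. of Math. 165 (2007), 965–1007.
3. P. Csorba, *Non-tidy spaces and graph colorings*, Ph.D. thesis, ETH Zürich, 2005.
4. P. Csorba, *Subdivision yields Alexander duality on independence complexes*, Electron. J. Combin. 16(2) (2009), R11.
5. P. Csorba and F. H. Lutz, *Graph coloring manifolds*, arXiv:math/0510177.
6. A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
7. D. N. Kozlov, *Complexes of directed trees*, J. Combin. Theory Ser. A 88 (1999), 112–122.
8. D. N. Kozlov, *Cohomology of colorings of cycles*, Amer. J. Math. 130 (2008), 829–857; arXiv:math/0507117. Section numbers refer to the arXiv version.
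9. C. Schultz, *A short proof of $w_1^n(\mathrm{Hom}(C_{2r+1},K_{n+2}))=0$ for all $n$ and a graph colouring theorem by Babson and Kozlov*, arXiv:math/0507346.
10. C. Schultz, *Small models of graph colouring manifolds and the Stiefel manifolds $\mathrm{Hom}(C_5,K_n)$*, arXiv:math/0510535.
11. C. Schultz, *Graph colourings, spaces of edges and spaces of circuits*, arXiv:math/0606763.
12. S. Smale, *A Vietoris mapping theorem for homotopy*, Proc. Amer. Math. Soc. 8 (1957), 604–610.
13. E. H. Spanier, *Algebraic Topology*, McGraw-Hill, 1966.
14. R. T. Živaljević, *Parallel transport of Hom-complexes and the Lovász conjecture*, arXiv:math/0506075.
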